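\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newlist{items}{enumerate}{1}
\setlist[items]{label=\thesubsection.\arabic*.,ref=\thesubsection.\arabic*,leftmargin=*}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\alph*)}
\newlist{pfsteps}{enumerate}{1}
\setlist[pfsteps]{label=\arabic*$^\circ$,leftmargin=*}
\newenvironment{steps}{\begin{proof}\leavevmode\begin{pfsteps}}{\qedhere\end{pfsteps}\end{proof}}
\newcommand{\hd}[1]{\textbf{#1.}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\title{Violating GCH without Changing\\ the Quotients of Normal Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
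An ideal on $\kappa$ is called dense if its quotient algebra has a dense subset of size $\kappa$.
Woodin obtained normal dense ideals on $\omega_1$ both with CH and without it \cite{Fo,Wo}; see also \cite{Li}.
The recent models with dense ideals on many larger cardinals \cite{EH,MS} satisfy GCH, and for uncountable $\rho$ we know of no earlier model with a normal dense ideal on $\rho^+$ and $2^\rho>\rho^+$.
We prove that if $\rho^{<\rho}=\rho$ and $2^{\rho^+}=\rho^{++}$, then a single cofinality-preserving forcing makes $2^\rho=\rho^{++}$ and extends \emph{every} normal ideal on $\rho^+$ concentrating on cofinality $\rho$ to a normal ideal whose quotient has the old quotient as a dense subalgebra.
Hence, relative to a huge cardinal, a normal dense ideal on $\rho^+$ does not decide GCH at $\rho$.
We do not settle whether such an ideal is compatible with $2^\rho>\rho^{++}$, but we show that it is not if the ideal has $\rho^{++}$ generators.
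Section~1 introduces posets with side conditions, which we call frames.
Section~2 iterates them, and Section~3 applies the iteration to ideals.
\end{abstract}

\tableofcontents
\newpage

\section{Frames}

\subsection{Conventions}
\begin{items}
\item\hd{Declaration} We fix an infinite regular $\rho$ with $\rho^{<\rho}=\rho$; the case $\rho=\omega$ is included. We set
$$\kappa:=\rho^+,\qquad\lambda:=\rho^{++},\qquad S:=\{\alpha<\kappa:\cf(\alpha)=\rho\}.$$
A set is \emph{small} if its size is less than $\rho$.
``Almost all $\alpha$'' means ``all $\alpha\in S\cap C$, for some club $C\subseteq\kappa$''.
Normal ideals on $\kappa$ are proper and contain the bounded sets, and $I^*$ is the filter dual to $I$.

\item\hd{Definition} Fix a large regular $\chi$ and a well-ordering $<_\chi$ of $H_\chi$.
A \emph{model} is a set $N\prec(H_\chi,\in,<_\chi,\rho)$ with $N\cap\kappa\in S$.
The ordinal $N\cap\kappa$ is its \emph{height}.

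\item\hd{Notation} If $0<|R|\leq\kappa$ and $\delta<\kappa$, then $R_\delta$ is the image of $\delta$ under the $<_\chi$-least surjection $\kappa\to R$.

\item\hd{Remark} The following facts will be used without comment.
\begin{parts}
\item For each $x\in H_\chi$, almost every $\delta$ is the height of a model containing $x$.
\item If a statement with parameters in a model $N$ holds for almost all $\delta$, then it holds for the height of $N$.
\item If $N$ is a model of height $\delta$, $R\in N$, and $0<|R|\leq\kappa$, then $R\cap N=R_\delta$.
Every small subset of $R_\delta$ belongs to $N$, because $\cf(\delta)=\rho$ and $|[\beta]^{<\rho}|\leq\rho$ for $\beta<\delta$.
\end{parts}
\end{items}

\subsection{Closed Families}
\begin{items}
\item\hd{Summary} Our posets consist of sets and are ordered by reverse inclusion.
In them, compatibility of a small set of conditions can be tested on its finite subsets.

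\item\hd{Definition} A \emph{closed family} is a family $R$ of sets, ordered by $r\leq s\iff r\supseteq s$, such that
\begin{parts}
\item $\emptyset\in R$, and $R$ contains the union of each $\subseteq$-increasing sequence of its elements of length less than $\rho$;
\item any two compatible $r,s\in R$ have a greatest lower bound $r\wedge s$.
\end{parts}

\item\label{compact}\hd{Lemma} Let $R$ be a closed family and let $X\subseteq R$ be small.
If every finite subset of $X$ has a lower bound, then $X$ has a greatest lower bound.
\begin{proof}
We use induction on $|X|$; the finite case follows from (b).
If $X$ is infinite, enumerate it in type $|X|$.
The greatest lower bounds of the proper initial segments form an increasing sequence of sets, and its union is as required.
\end{proof}

\item\hd{Definition} Let $R\subseteq R'$ be closed families.
For $r\in R'$, let $r\rest R:=r\cap\bigcup R$.
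We write $R\sqsubseteq R'$ if for every $r\in R'$,
\begin{parts}
\item $r\rest R\in R$;
\item $r\cup s\in R'$ whenever $s\in R$ and $s\leq r\rest R$.
\end{parts}

\item\hd{Remark} The relation $\sqsubseteq$ is transitive.
If $R\sqsubseteq R'$, then $r\in R'$ is compatible with $s\in R$ if and only if $r\rest R$ is compatible with $s$ in $R$.
So $R$ is a complete subposet of $R'$, and greatest lower bounds computed in $R$ remain such in $R'$.

\item\hd{Definition} Let $R$ be a closed family.
\begin{parts}
\item For $Q\subseteq R$ and $r\in R$, a \emph{$Q$-reduction} of $r$ is a condition $s\in Q$ all of whose extensions in $Q$ are compatible with $r$.
\item $R$ is \emph{layered} if $|R|\leq\kappa$ and, for almost all $\delta$, every $r\in R$ has an $R_\delta$-reduction.
\end{parts}

\item\label{red}\hd{Lemma} Let $R$ be layered and let $N\ni R$ be a model of height $\delta$.
\begin{parts}
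\item If $s$ is an $R_\delta$-reduction of $r$, then it is an $R_\delta$-reduction of $r\wedge s$.
\item If $X\subseteq R_\delta$ is small and $r$ is a lower bound of $X$, then some $R_\delta$-reduction of $r$ is a lower bound of $X$.
\item If $R\sqsubseteq R'\in N$ and $|R'|\leq\kappa$, then every $R_\delta$-reduction of $r\in R$ is an $R'_\delta$-reduction of $r$.
\item $R$ is $\kappa$-c.c.
\end{parts}
\begin{proof}
Part (a) is immediate.
For (b), take the meet of any reduction of $r$ with the greatest lower bound of $X$.
For (c), note that $s\rest R\in R_\delta$ for $s\in R'_\delta$.
For (d), let $A\in N$ be a maximal antichain and let $r\in R$.
A reduction of $r$ has an extension in $N$ below an element of $A\cap N$, and this element is compatible with $r$.
Hence $A\subseteq R_\delta$, and we conclude by elementarity.
\end{proof}
\end{items}

\subsection{Frames: Definition}
\begin{items}
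\item\hd{Summary} A frame assigns a side condition $m_\alpha$ to each $\alpha\in S$.
The sets $\{\alpha:m_\alpha\in G\}$, where $G$ is the generic filter, will have measure one for the extended ideals.

\item\hd{Definition} A \emph{frame} is a pair $F=(R,m)$, where $R\in H_\lambda$ is a layered closed family and $m=(m_\alpha:\alpha\in S)$ is a sequence in $R$ which is \emph{full}: for almost all $\alpha$, the condition $m_\alpha$ is compatible with every element of $R_\alpha$.
For $a\subseteq S$, we write $m_a:=\bigcup_{\alpha\in a}m_\alpha$; this set need not be a condition.

\item\label{order}\hd{Definition} For frames, $(R',m')\leq(R,m)$ means that $R\sqsubseteq R'$ and that there is a club $B\subseteq\kappa$, called a \emph{witness}, such that
\begin{parts}
\item $m'_\alpha\rest R=m_\alpha$ for all $\alpha\in B\cap S$;
\item $r\cup m'_a\in R'$ whenever $a\subseteq B\cap S$ is small, $r\in R$, and $r\supseteq m_a$.
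\end{parts}
This relation is reflexive and transitive.
The resulting forcing is denoted by $\K$.
It is nonempty, since we may take $R=\{\emptyset\}$.

\item\label{cohen}\hd{Example} Let $(R,m)$ be a frame.
Represent $R\times\Add(\rho,\kappa)$ by the sets $r\cup c$, where $c$ is taken from a copy of $\Add(\rho,\kappa)$ whose conditions are disjoint from $\bigcup R$.
With the same $m$, this is a frame below $(R,m)$.
Indeed, for almost all $\delta$, a reduction of $(r,c)$ consists of an $R_\delta$-reduction of $r$ and the part of $c$ below $\delta$.

\item\hd{Remark} Layeredness goes back to Foreman, Magidor and Shelah \cite{FMS}, and $m_\alpha$ is a strongly generic condition in the sense of Mitchell \cite{Mi}.
Models as side conditions are due to Todor\v cevi\'c.
Their use at the limit stages of an iteration comes from Asper\'o and Mota \cite{AM} and Neeman \cite{Ne}.
Our starting point was the version of Kasum and Veli\v ckovi\'c \cite{KV}, where a side condition has a projection to every earlier stage.
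Side conditions have a different purpose here: below $m_\alpha$, a prescribed part of the generic above $\alpha$ is to be determined by the generic below $\alpha$.
\end{items}

\subsection{Recording}
\begin{items}
\item\label{recdef}\hd{Definition} Let $F=(R,m)$ and $F'=(R',m')$ be frames and let $f:S\to\kappa$.
We say that \emph{$F'$ records $F$ up to $f$} if $F'\leq F$ and the following holds for almost all $\alpha$.
\begin{quote}
Whenever $v\in R_{f(\alpha)}$, $q\in R'$, and $q\leq v,m'_\alpha$, there are $q'\leq q$ and $u\in R'_\alpha$ such that $q'\leq u$ and $u\wedge m'_\alpha\leq v$.
\end{quote}

\item\label{persist}\hd{Lemma} If $F'$ records $F$ up to $f$, then so does every $F''\leq F'$.
\begin{proof}
For almost all $\alpha$, we have $R'_\alpha\subseteq R''_\alpha$ and $m''_\alpha\leq m'_\alpha$.
Given $q\in R''$, find $q'$ and $u$ for $q\rest R'$.
Then $q\cup q'$ and $u$ work for $q$.
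\end{proof}

\item\label{record}\hd{Recording Lemma} For every frame $F=(R,m)$ and every $f:S\to\kappa$, some frame records $F$ up to $f$.
\begin{steps}
\item For $\alpha\in S$, let $\alpha^*$ be the height of a model containing $F$, $\alpha$, and $f(\alpha)$.
Fix a surjection $e_\alpha:\rho\to R_{\alpha^*}$ and an increasing cofinal map $b_\alpha:\rho\to\alpha$.
Let $A$ be the set of heights of models containing $F$ and these three assignments.
Note that $m_\alpha\in R_{\alpha^*}$, and that $m_\alpha$ is compatible with all elements of $R_\alpha$ when $\alpha\in A$.

\item A \emph{node} is a sequence $p=b_\alpha\rest\varepsilon$ with $\alpha\in S$ and $\varepsilon<\rho$; we then say that $p$ \emph{lies on} $b_\alpha$.
Let $\|p\|:=\sup\{p(i)+1:i\in\dom(p)\}$.
A \emph{labelling} is a function $\varphi$ whose domain is a small set of nodes closed under initial segments, and such that each $\varphi(p)$ is either a blank symbol or a pair $(i,s)\in\rho\times R_{\|p\|}$.
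In the second case, we say that $\varphi$ \emph{mentions} $s$.

\item For $\alpha\in A$, we read a labelling $\varphi$ along $b_\alpha$ as follows.
Start with $t_0:=m_\alpha$ and take unions at limit steps.
Suppose that $p=b_\alpha\rest\varepsilon\in\dom(\varphi)$.
If
$$\varphi(p)=(i,s),\qquad e_\alpha(i)\leq t_\varepsilon,\qquad s\text{ is an }R_\alpha\text{-reduction of }e_\alpha(i),$$
then set $t_{\varepsilon+1}:=e_\alpha(i)$.
Otherwise, set $t_{\varepsilon+1}:=t_\varepsilon$.
Let $t^\alpha(\varphi):=t_\varepsilon$ for the least $\varepsilon$ with $b_\alpha\rest\varepsilon\notin\dom(\varphi)$.
Then $t^\alpha(\varphi)\in R_{\alpha^*}$.
The map $t^\alpha$ preserves inclusions and unions of small chains.

\item\label{s:red} \emph{If $s\in R_\alpha$ is below all conditions mentioned by $\varphi$ on $b_\alpha$, then $s$ is compatible with $t^\alpha(\varphi)$.}
Indeed, $s$ is compatible with $t_0$ since $\alpha\in A$, and with each later new value $e_\alpha(i)$ since it extends a reduction of that value.
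Lemma~\ref{compact} handles the limit steps.

\item Let $R'$ consist of the triples $(r,\varphi,a)$ such that
\begin{parts}
\item $r\in R$, $\varphi$ is a labelling, and $a\subseteq A$ is small;
\item $r$ is below every condition mentioned by $\varphi$;
\item $r\leq t^\alpha(\varphi)$ for all $\alpha\in a$.
\end{parts}
We identify the triple with $r\cup(\{(R,0)\}\times\varphi)\cup(\{(R,1)\}\times a)$.
Thus the order is coordinatewise reverse inclusion, and $r=(r,\emptyset,\emptyset)$.
Let $m'_\alpha:=(m_\alpha,\emptyset,\{\alpha\})$ for $\alpha\in A$, and $m'_\alpha:=\emptyset$ otherwise.

\item The family $R'$ is closed under unions of small chains.
Suppose that $(r_1,\varphi_1,a_1)$ and $(r_2,\varphi_2,a_2)$ have a common extension.
Let $\varphi:=\varphi_1\cup\varphi_2$ and $a:=a_1\cup a_2$.
The first coordinate of that extension is a lower bound of $\{r_1,r_2\}\cup\{t^\alpha(\varphi):\alpha\in a\}$.
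If $r$ is the greatest lower bound of this set, then $(r,\varphi,a)$ is the meet of the two triples.
So $R'$ is a closed family.
It is clear that $R'\in H_\lambda$, that $R\sqsubseteq R'$, and that both clauses of \ref{order} hold on $A$.

\item\label{s:write}\textbf{Claim.} \emph{Let $(r,\varphi,a)\in R'$, let $\alpha\in a$, and let $v\in R_{\alpha^*}$ satisfy $r\leq v$.
Then there is $(\bar r,\bar\varphi,a)\leq(r,\varphi,a)$ such that $t^\alpha(\bar\varphi)\leq v$ and $t^\alpha(\bar\varphi)$ is an $R_{\alpha^*}$-reduction of $\bar r$.}

By \ref{red}(b), there is an $R_{\alpha^*}$-reduction $t$ of $r$ with $t\leq v,t^\alpha(\varphi)$.
Let $s$ be an $R_\alpha$-reduction of $t$.
By \ref{red}(a), we may replace $t$ with $t\wedge s$, so assume that $t\leq s$.
Write $t=e_\alpha(i)$.
Every sufficiently long node $p$ on $b_\alpha$ is outside $\dom(\varphi)$, satisfies $s\in R_{\|p\|}$, and lies on no $b_\beta$ with $\beta\in a\setminus\{\alpha\}$.
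Fix such a $p$.
Obtain $\bar\varphi$ from $\varphi$ by putting $(i,s)$ at $p$ and blanks at the missing proper initial segments of $p$.
Then $t^\alpha(\bar\varphi)=t$, and $t^\beta(\bar\varphi)=t^\beta(\varphi)$ for the other $\beta\in a$.
The claim holds with $\bar r:=r\wedge t$.

\item For the rest of the proof, let $\delta$ be the height of a model containing all the objects defined so far.
Then $\delta\in A$, and $\alpha^*<\delta$ for $\alpha\in S\cap\delta$.
Let $\varphi|\delta$ be the restriction of $\varphi$ to the nodes $p$ with $\|p\|<\delta$.
We have
$$R'_\delta=\{(r,\varphi,a)\in R':r\in R_\delta,\ \varphi=\varphi|\delta,\ a\subseteq\delta\}$$
and $t^\alpha(\varphi)=t^\alpha(\varphi|\delta)$ for all $\alpha\leq\delta$ in $A$.

\item\emph{Fullness.} If $(s,\psi,b)\in R'_\delta$, then $s\wedge t^\delta(\psi)$ exists by \ref{s:red}.
The condition $(s\wedge t^\delta(\psi),\psi,b\cup\{\delta\})$ extends both $(s,\psi,b)$ and $m'_\delta$.

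\item\emph{Layeredness.} Let $(r,\varphi,a)\in R'$; it suffices to find an $R'_\delta$-reduction of one of its extensions.
By adding blanks, we may assume that for each $\alpha\in a$ above $\delta$, some node $p$ on $b_\alpha$ with $\|p\|\geq\delta$ is in $\dom(\varphi)$.
If $\delta\in a$, we may also assume by \ref{s:write} that $t^\delta(\varphi)$ is an $R_{\delta^*}$-reduction of $r$.
Let $s$ be an $R_\delta$-reduction of $r$ which is below all conditions mentioned by $\varphi|\delta$ and below $t^\alpha(\varphi)$ for all $\alpha\in a\cap\delta$.
Then $(s,\varphi|\delta,a\cap\delta)\in R'_\delta$.

\item To see that this is a reduction, let $(s',\psi,b)\in R'_\delta$ extend it.
Then $\varphi\cup\psi$ is a labelling, and
$$t^\alpha(\varphi\cup\psi)=\begin{cases}t^\alpha(\psi)&\text{if }\alpha\in A,\ \alpha\leq\delta,\\ t^\alpha(\varphi)&\text{if }\alpha\in a,\ \alpha>\delta.\end{cases}$$
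If $\delta\notin a$, let $r':=r\wedge s'$.
If $\delta\in a$, then $s'\wedge t^\delta(\psi)$ exists by \ref{s:red}, belongs to $R_{\delta^*}$, and extends $t^\delta(\varphi)$; so we may let $r':=r\wedge s'\wedge t^\delta(\psi)$.
In both cases, $(r',\varphi\cup\psi,a\cup b)$ extends $(r,\varphi,a)$ and $(s',\psi,b)$.

\item\emph{Recording.} Let $v\in R_{f(\delta)}$ and let $q=(r,\varphi,a)\leq v,m'_\delta$.
Then $\delta\in a$, and \ref{s:write} gives $q'=(\bar r,\bar\varphi,a)\leq q$ with $t^\delta(\bar\varphi)\leq v$.
Let $s$ be the greatest lower bound of the conditions mentioned by $\bar\varphi|\delta$, and let $u:=(s,\bar\varphi|\delta,\emptyset)\in R'_\delta$.
Then $q'\leq u$ and $u\wedge m'_\delta\leq t^\delta(\bar\varphi|\delta)\leq v$.
\end{steps}

\item\hd{Remark} Writing information about $\alpha$ along a ladder converging to $\alpha$ is the idea behind ladder system uniformization \cite{Sh98}.
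The blanks make clause (b) of \ref{order} compatible with recording: they postpone all decisions until the relevant ladders have separated.
\end{items}
\newpage

\section{Iteration of Frames}

\subsection{Setup}
\begin{items}
\item\label{iteration}\hd{Iteration Theorem} The intersection of $\kappa$ many dense open subsets of $\K$ is dense.

\item\hd{Declaration} The proof occupies this section.
Fix a frame $F^0$ and dense open sets $D_k$ for $k<\kappa$.
We construct a decreasing sequence of frames $F^k=(R^k,m^k)$ for $k\leq\kappa$, with $F^{k+1}\in D_k$.
We abbreviate $r\rest R^k$ to $r\rest k$.

\item\hd{Definition} Suppose that $k<\kappa$ and that $F^k$ has been defined.
\begin{parts}
\item Choose a club $C_k\subseteq(k,\kappa)\cap\bigcap_{i<k}C_i$ such that every $\delta\in C_k\cap S$ is the height of a model containing $(F^i:i\leq k)$ and $(f_i:i<k)$.
\item Let $f_k(\alpha)$ be the least element of $C_k\cap S$ above $\alpha$.
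\item Using \ref{record} and \ref{persist}, choose $F^{k+1}\in D_k$ which records $F^k$ up to $f_k$.
\end{parts}
For limit $\theta<\kappa$, let $E_\theta:=S\cap\bigcap_{k<\theta}C_k$.
Note that $E_\theta\cap\theta=\emptyset$.

\item\label{closure}\hd{Remark} Elementarity gives the following.
\begin{parts}
\item If $k<l$, then $f_k(\alpha)<f_l(\alpha)$ for all $\alpha\in S$.
\item If $k\leq l$, then $C_l\cap S$ is contained in the $<_\chi$-least witness to $F^l\leq F^k$.
\item If $\delta\in E_\theta$ and $l<\theta$, then some model of height $\delta$ contains $F^k$ and $f_k$ for all $k\leq l$.
Hence layeredness, fullness, and recording hold at $\delta$ at all stages below $\theta$.
Moreover, $R^k_\delta\subseteq R^l_\delta$ for $k\leq l$, and $m^l_\alpha\in R^l_\delta$ for $\alpha\in S\cap\delta$.
\end{parts}

\item\hd{Definition} For limit $\theta<\kappa$, let $m^\theta_\alpha:=\bigcup_{k<\theta}m^k_\alpha$ if $\alpha\in E_\theta$, and $m^\theta_\alpha:=\emptyset$ otherwise.
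By \ref{closure}(b), we have $m^\theta_\alpha\rest k=m^k_\alpha$ for $\alpha\in E_\theta$ and $k<\theta$.
It remains to define $R^\theta$ and the last frame $F^\kappa$.
\end{items}

\subsection{Limits of Small Cofinality}
\begin{items}
\item\hd{Definition} Let $\theta<\kappa$ be a limit ordinal with $\cf(\theta)<\rho$.
Then $R^\theta$ consists of all $r\subseteq\bigcup_{k<\theta}\bigcup R^k$ such that $r\rest k\in R^k$ for every $k<\theta$.

\item\hd{Proposition} $F^\theta$ is a frame below all $F^k$ with $k<\theta$.
\begin{steps}
\item Fix a small cofinal $c\subseteq\theta$.
We have $|R^\theta|\leq\kappa^{<\rho}=\kappa$.
Closure under unions of small chains and the relations $R^k\sqsubseteq R^\theta$ are checked by restricting to each $R^l$.

\item\label{s:inv} Suppose that $r,s\in R^\theta$ and that $w_k:=(r\rest k)\wedge(s\rest k)$ exists for all $k\in c$.
For $k<l$ in $c$, the condition $w_l\rest k$ extends $r\rest k$ and $s\rest k$, so $w_k\subseteq w_l$.
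Each restriction of $w:=\bigcup_{k\in c}w_k$ is the union of a small chain of conditions.
Thus $w\in R^\theta$, and $w$ is the meet of $r$ and $s$.
In particular, $R^\theta$ is a closed family.

\item Let $a\subseteq E_\theta$ be small and let $r\in R^k$ contain $m^k_a$.
Then $(r\cup m^\theta_a)\rest l=r\cup m^l_a\in R^l$ for $k\leq l<\theta$, so $r\cup m^\theta_a\in R^\theta$.
This verifies \ref{order}.

\item Let $\delta$ be the height of a model containing $c$ and the construction up to $\theta$.
If $s\in R^\theta_\delta$, then each $s\rest k$ is in $R^k_\delta$ and is compatible with $m^k_\delta$.
By \ref{s:inv}, $s$ is compatible with $m^\theta_\delta$.

\item Let $r\in R^\theta$.
Extending $r$ once for each $k\in c$ and taking unions at limits, we get $r'\leq r$ and $R^k_\delta$-reductions $s_k$ of $r\rest k$ such that $r'\leq s_k$ for all $k\in c$.
The greatest lower bound of the $s_k$ belongs to $R^\theta_\delta$.
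By \ref{s:inv}, it is an $R^\theta_\delta$-reduction of $r$.
\end{steps}
\end{items}

\subsection{Limits of Cofinality $\rho$}
\begin{items}
\item\hd{Summary} Let $\theta<\kappa$ have cofinality $\rho$.
We take the direct limit and adjoin the conditions $m^\theta_\alpha$.
Each of these constrains cofinally many stages, so the existence of reductions is no longer automatic.
We derive it from recording.

\item\hd{Definition} $R^\theta$ consists of the sets
$$[r,a]:=r\cup m^\theta_a,$$
where $a\subseteq E_\theta$ is small and, for some $k<\theta$, we have $r\in R^k$ and $r\supseteq m^k_a$.
For $\delta\in E_\theta$, the set $Q^\theta_\delta$ consists of those $[r,a]$ for which, in addition, $r\in R^k_\delta$ and $a\subseteq\delta$.

\item\label{basic}\hd{Lemma} $R^\theta$ is a closed family in $H_\lambda$, and $R^k\sqsubseteq R^\theta$ for $k<\theta$.
The clauses of \ref{order} hold between $F^\theta$ and $F^k$ on $E_\theta$.
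For $\delta\in E_\theta$, the condition $m^\theta_\delta$ is compatible with all elements of $Q^\theta_\delta$.
\begin{steps}
\item If $[r,a]$ is represented at stage $k$ and $k\leq l<\theta$, then $[r,a]\rest l=r\cup m^l_a\in R^l$ and $[r,a]=[r\cup m^l_a,a]$.
Since $\cf(\theta)=\rho$, any small set of conditions can be represented at one stage.

\item At such a stage, the union of a small chain $([r_i,a_i])_i$ is $[\bigcup_ir_i,\bigcup_ia_i]$.
Conditions $[r,a]$ and $[s,b]$ are compatible if and only if $r$ and $s$ are, and then their meet is $[r\wedge s,a\cup b]$.
This gives the first two assertions.

\item The last one follows from fullness in $R^k$, since $m^\theta_\delta=[m^k_\delta,\{\delta\}]$ for every $k<\theta$.
\end{steps}

\item\hd{Definition} Let $\alpha\in E_\theta$ and $u,u'\in\bigcup_{k<\theta}R^k$.
Then \emph{$u'$ reflects $u$ at $\alpha$} if for all sufficiently large $n<\theta$, we have $u'\in R^n_\alpha$ and every $s\leq u'$ in $R^n_\alpha$ has a common extension with $u$ and $m^n_\alpha$.

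\item\label{reflect}\hd{Lemma} Let $\alpha\in E_\theta$, let $u\in R^k$ with $k<\theta$, and let $q\in R^\theta$ satisfy $q\leq u,m^\theta_\alpha$.
Then $q$ has an extension below some $u'$ which reflects $u$ at $\alpha$.
\begin{steps}
\item Let $\gamma:=\sup_{l<\theta}f_l(\alpha)$.
By \ref{closure}(a), $\cf(\gamma)=\rho$.
The clubs $C_l$ decrease, so $\gamma\in E_\theta$.

\item Let $v$ be an $R^k_\gamma$-reduction of $q\rest k$.
It is also a reduction of $u$.
Extending $q$, we may assume that $q\leq v$.

\item Choose $l\in[k,\theta)$ with $v\in R^k_{f_l(\alpha)}$.
A model of height $f_l(\alpha)$ contains $R^k$ and $R^l$, so $v\in R^l_{f_l(\alpha)}$.

\item Apply \ref{recdef} for $F^{l+1}$ and $F^l$ to the condition $q\rest(l+1)$ at $\alpha$.
We obtain an extension of $q$ below some $u'\in R^{l+1}_\alpha$ such that $u'\wedge m^{l+1}_\alpha\leq v$.

\item Let $l<n<\theta$ and let $s\leq u'$ belong to $R^n_\alpha$.
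By fullness, $w:=s\wedge m^n_\alpha$ exists.
We have $w\in R^n_\gamma$ and $w\leq v$.
By \ref{red}(c), $w$ is compatible with $u$.
\end{steps}

\item\label{limit}\hd{Proposition} For every $\delta\in E_\theta$, every condition in $R^\theta$ has a $Q^\theta_\delta$-reduction.
Consequently, $F^\theta$ is a frame below all $F^k$ with $k<\theta$.
\begin{steps}
\item Fix $[r,a]\in R^\theta$.
Let $x\subseteq a\setminus\delta$ be finite.
Call $s_x\in\bigcup_{k<\theta}R^k_\delta$ \emph{good for $x$} if for all sufficiently large $n<\theta$, every $s\leq s_x$ in $R^n_\delta$ has a common extension with $r$ and all $m^n_\alpha$ for $\alpha\in x$.

\item\label{s:good}\textbf{Claim.} \emph{Every $q\leq[r,a]$ has an extension below a condition which is good for $x$.}

Enumerate $x$ as $\alpha_1>\dots>\alpha_j$ and let $u_0:=r$.
Using \ref{reflect} $j$ times, extend $q$ below conditions $u_1,\dots,u_j$, where $u_i$ reflects $u_{i-1}$ at $\alpha_i$.
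Choose $l$ with $u_j\in R^l$, and extend once more below an $R^l_\delta$-reduction $s_x$ of $u_j$.

Let $n$ be large and let $s\leq s_x$ belong to $R^n_\delta$.
By \ref{red}(c), $w_j:=s\wedge u_j$ exists; this finishes the case $j=0$.
If $j>0$, then $w_j\in R^n_{\alpha_j}$.
Given $w_i\leq u_i$ in $R^n_{\alpha_i}$, reflection shows that
$$w_{i-1}:=w_i\wedge u_{i-1}\wedge m^n_{\alpha_i}$$
exists.
When $i>1$, all three terms belong to $R^n_{\alpha_{i-1}}$, and so does $w_{i-1}$.
Thus we reach $w_0$, which is the required common extension.

\item The set of finite subsets of $a\setminus\delta$ is small.
Applying \ref{s:good} to each of them in turn and taking unions at limits, we get one $q\leq[r,a]$ which is below a good $s_x$ for every $x$.

\item Choose $l<\theta$ so large that $[r,a]$ is represented by stage $l$, that all $s_x$ are in $R^l_\delta$, and that every $n\geq l$ is sufficiently large for every $x$.
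The set
$$\{s_x:x\in[a\setminus\delta]^{<\omega}\}\cup\{m^l_\alpha:\alpha\in a\cap\delta\}\subseteq R^l_\delta$$
has the lower bound $q\rest l$.
Let $s^*\in R^l_\delta$ be its greatest lower bound.
Then $[s^*,a\cap\delta]\in Q^\theta_\delta$.

\item Let $[s,b]\in Q^\theta_\delta$ extend $[s^*,a\cap\delta]$, and represent it at a stage $n\geq l$.
Then $s\in R^n_\delta$, $s\leq s^*$, and $s\supseteq m^n_{a\cap\delta}$.
Every finite subset of $\{s,r\}\cup\{m^n_\alpha:\alpha\in a\setminus\delta\}$ has a lower bound in $R^n$.
By \ref{compact}, the whole set has a lower bound $w$.
The condition $[w,a\cup b]$ extends $[r,a]$ and $[s,b]$.

\item Finally, $Q^\theta_\delta=R^\theta_\delta$ whenever $\delta$ is the height of a model containing the construction up to $\theta$.
The second assertion now follows from \ref{basic}.
\end{steps}
\end{items}

\subsection{The Last Stage}
\begin{items}
\item\hd{Definition} Let $R^\kappa:=\bigcup_{k<\kappa}R^k$ and $E:=\{\alpha\in S:\alpha\in E_\alpha\}$.
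Almost all $\alpha$ belong to $E$.
Let $m^\kappa_\alpha:=m^\alpha_\alpha$ for $\alpha\in E$, and $m^\kappa_\alpha:=\emptyset$ otherwise.

\item\hd{Proposition} $F^\kappa$ is a frame below all $F^k$ with $k<\kappa$.
\begin{steps}
\item Every small subset of $R^\kappa$ is contained in some $R^k$.
So $R^\kappa$ is a closed family in $H_\lambda$, and $R^k\sqsubseteq R^\kappa$.

\item Let $\alpha$ be the height of a model containing the whole construction.
Then $\alpha\in E$.
Since $E_\alpha\cap\alpha=\emptyset$,
$$R^\kappa_\alpha=\bigcup_{k<\alpha}R^k_\alpha=Q^\alpha_\alpha.$$
By \ref{basic}, $m^\kappa_\alpha$ is compatible with all elements of this set.
If $r\in R^\kappa$, then \ref{limit} gives a $Q^\alpha_\alpha$-reduction of $r\rest\alpha$, and this is a reduction of $r$.
Hence $F^\kappa$ is a frame.

\item Fix $k<\kappa$.
For $\alpha\in E$ above $k$, we have $m^\kappa_\alpha\rest k=m^k_\alpha$.
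Let $a\subseteq E\setminus(k+1)$ be small and let $r\in R^k$ contain $m^k_a$.
For $k\leq l<\kappa$, put
$$r_l:=r\cup\bigcup_{\alpha\in a}m_\alpha^{\min(l,\alpha)}.$$
Then $r_l\rest i=r_i$ for $k\leq i\leq l$, and $r_l=r\cup m^\kappa_a$ for large $l$.
It remains to show, by induction, that $r_l\in R^l$.

\item We have $r_k=r$.
At a successor step, $r_{l+1}=r_l\cup m^{l+1}_{a\setminus(l+1)}$.
Since $a\setminus(l+1)\subseteq C_{l+1}$, this is a condition by \ref{closure}(b).

\item At a limit step, $a\setminus l\subseteq E_l$, so $r_l=\bigcup_{k\leq i<l}r_i$.
If $\cf(l)<\rho$, then $r_l\in R^l$ by definition.
If $\cf(l)=\rho$, choose $i\in[k,l)$ above all elements of $a\cap l$.
Then $r_l=[r_i,a\setminus l]\in R^l$.
\end{steps}

\item\hd{Remark} The frame $F^\kappa$ is below $F^0$ and belongs to every $D_k$.
This proves Theorem~\ref{iteration}.
\end{items}
\newpage

\section{Extending Normal Ideals}

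\subsection{Statement of the Main Theorem}
\begin{items}
\item\label{main}\hd{Main Theorem} Suppose that
\begin{parts}
\item $\rho$ is an infinite regular cardinal with $\rho^{<\rho}=\rho$,
\item $\kappa=\rho^+$ and $2^\kappa=\kappa^+$.
\end{parts}
Then there is a forcing which preserves cofinalities, adds no sequences of ordinals of length less than $\rho$, and forces the following.
\begin{parts}[resume]
\item $2^\rho=2^\kappa=\kappa^+$.
\item For every normal ideal $I$ on $\kappa$ in $V$ with $S\in I^*$, there is a normal ideal $J$ on $\kappa$ such that $J\cap V=I$ and the map
$$(\mathcal P(\kappa)/I)^V\to\mathcal P(\kappa)/J:\ Z/I\mapsto Z/J$$
is a dense embedding.
\end{parts}

\item\hd{Remark} Clause (d) fails for the usual extension of an ideal.
If $I$ is $\kappa^+$-saturated and we force with $\Add(\rho,\kappa^+)$, then the quotient of the ideal generated by $I$ acquires a Cohen factor of density $\kappa^+$.
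This is an instance of Foreman's Duality Theorem \cite{Fo}; such factors are used in \cite{Es} to remove dense ideals.
Our ideal $J$ is larger than the one generated by $I$, and recording eliminates the additional factor.
\end{items}

\subsection{The Forcing}
\begin{items}
\item\hd{Declaration} Assume that $2^\kappa=\lambda$.
Let $H\subseteq\K$ be generic over $V$, let
$$\PP:=\bigcup\{R:(R,m)\in H\},$$
ordered by reverse inclusion, and let $G\subseteq\PP$ be generic over $V[H]$.
Obtaining a poset with a chain condition from a preliminary distributive forcing is a familiar device; see for example \cite{BS}.

\item\label{directed}\hd{Lemma} $\K$ preserves cofinalities and adds no $\kappa$-sequences of elements of $V$.
In $V[H]$, any $\kappa$ elements of $H$ have a lower bound in $H$.
\begin{proof}
The first assertion follows from \ref{iteration} and $|\K|\leq|H_\lambda|=\lambda$.
A set $X\subseteq H$ of size at most $\kappa$ therefore belongs to $V$.
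By \ref{iteration}, the frames which are below or incompatible with each element of $X$ are dense.
One of them is in $H$.
\end{proof}

\item\label{cc}\hd{Lemma} In $V[H]$, the poset $\PP$ is a $\kappa$-c.c.\ closed family, and $R\sqsubseteq\PP$ for all $(R,m)\in H$.
\begin{proof}
By \ref{directed}, any $\kappa$ conditions of $\PP$ lie in one frame of $H$, which may be taken below a given $(R,m)\in H$.
Now use the definitions and \ref{red}(d).
\end{proof}

\item\label{arith}\hd{Proposition} $V[H][G]$ has the same cofinalities as $V$ and the same sequences of ordinals of length less than $\rho$.
It satisfies $2^\rho=2^\kappa=\lambda$.
\begin{steps}
\item The first assertion follows from \ref{directed} and \ref{cc}.
Since $|\PP|\leq\lambda$, counting nice names gives $2^\kappa=\lambda$.

\item A nice $\PP$-name for a subset of $\kappa$ belongs to $V$ and is an $R$-name for some $(R,m)\in H$.
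So any list of $\kappa$ subsets of $\kappa$ in $V[H][G]$ belongs to some $V[G\cap R]$.

\item By \ref{cohen} and the genericity of $H$, the model $V[H][G]$ contains an $\Add(\rho,\kappa)$-generic over $V[G\cap R]$.
Hence the list omits a subset of $\rho$, and $2^\rho>\kappa$.
\end{steps}
\end{items}

\subsection{The Extended Ideal}
\begin{items}
\item\hd{Definition} Let $I\in V$ be a normal ideal on $\kappa$ with $S\in I^*$.
For $F=(R,m)\in H$, let
$$W_F:=\{\alpha\in S:m_\alpha\in G\}.$$
In $V[H][G]$, let $J$ consist of all $Y\subseteq\kappa$ which are disjoint from $B\cap W_F$ for some $B\in I^*$ and $F\in H$.

\item\label{mono}\hd{Remark} If the club $C$ witnesses $F'\leq F$, then $C\cap W_{F'}\subseteq W_F$.

\item\label{trace}\hd{Lemma} $J\cap V=I$.
\begin{proof}
Clearly $I\subseteq J$.
Let $Z\in V$ be $I$-positive, and let $B\in I^*$, $F\in H$, and $r\in\PP$.
Choose $F'=(R',m')\leq F$ in $H$ with $r\in R'$, and let $C$ be a witness.
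There is $\alpha\in Z\cap B\cap C\cap S$ such that $r\in R'_\alpha$ and $m'_\alpha$ is compatible with all of $R'_\alpha$.
Then $r\wedge m'_\alpha$ forces $\alpha\in Z\cap B\cap W_F$.
By density, $Z\notin J$.
\end{proof}

\item\label{normal}\hd{Lemma} $J$ is a normal ideal.
\begin{steps}
\item By \ref{mono} and \ref{trace}, $J$ is a proper ideal containing the bounded sets.
Let $Y_i$ be disjoint from $B_i\cap W_{F_i}$ for $i<\kappa$.
We show that the diagonal union of the $Y_i$ is in $J$.

\item By the $\kappa$-c.c.\ and \ref{directed}, there is in $V$ a sequence $((B'_\xi,F'_\xi):\xi<\kappa)$ of elements of $I^*\times H$ which lists all the pairs $(B_i,F_i)$.
Let $h(i)$ be an index of $(B_i,F_i)$.
By the $\kappa$-c.c.\ again, some club $D\in V$ consists of closure points of $h$.

\item Choose $F\in H$ below all $F'_\xi$, and choose in $V$ witnesses $C_\xi$.
Let
$$B:=\{\alpha\in D:(\forall\xi<\alpha)\ \alpha\in B'_\xi\cap C_\xi\}\in I^*.$$

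\item If $\alpha\in B\cap W_F$ and $i<\alpha$, then $h(i)<\alpha$.
By \ref{mono}, $\alpha\in B_i\cap W_{F_i}$, so $\alpha\notin Y_i$.
\end{steps}

\item\label{dense}\hd{Proposition} For every $J$-positive $Y$, there is an $I$-positive $Z\in V$ with $Z\setminus Y\in J$.
\begin{steps}
\item In $V[H]$, fix a $\PP$-name $\dot Y$ for $Y$ and maximal antichains $A_\alpha$ deciding ``$\alpha\in\dot Y$''.
Each $A_\alpha$ has size at most $\rho$.
The sequence $(A_\alpha:\alpha\in S)$ belongs to $V$, and all its members are contained in the poset of one frame $F_0\in H$.

\item For every frame $(R,m)\leq F_0$, there is $f:S\to\kappa$ such that $A_\alpha\subseteq R_{f(\alpha)}$ for all $\alpha$.
By \ref{record} and the genericity of $H$, some $F'=(R',m')\in H$ records such a frame up to such a function.

\item Hence there is a club $C\in V$ with the following property.
For $\alpha\in C\cap S$ and $v\in A_\alpha$, every $q\in R'$ below $v$ and $m'_\alpha$ has an extension below some $u\in R'_\alpha$ with $u\wedge m'_\alpha\leq v$.

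\item Let $\alpha\in Y\cap C\cap W_{F'}$.
The element of $A_\alpha\cap G$ forces $\alpha\in\dot Y$, and $m'_\alpha\in G$.
Since $G\cap R'$ is generic, there is $u_\alpha\in G\cap R'_\alpha$ such that
$$u_\alpha\wedge m'_\alpha\Vdash_\PP\alpha\in\dot Y.$$

\item The set $Y\cap C\cap W_{F'}$ is $J$-positive, and $u_\alpha$ has an index below $\alpha$ in the fixed enumeration of $R'$.
By \ref{normal}, there are $u\in G$ and a $J$-positive $Y'$ such that $u_\alpha=u$ for all $\alpha\in Y'$.

\item In $V[H]$, define
$$Z:=\{\alpha\in S:u\wedge m'_\alpha\text{ exists and forces }\alpha\in\dot Y\}.$$
By \ref{directed}, $Z\in V$.
Since $Y'\subseteq Z$, we have $Z\notin I$.
Since $u\in G$, we have $Z\cap W_{F'}\subseteq Y$.
\end{steps}

\item\hd{Remark} Theorem~\ref{main} follows from \ref{arith}, \ref{trace}, \ref{normal}, and \ref{dense}.
\end{items}

\subsection{Dense Ideals}
\begin{items}
\item\hd{Theorem} (Eskew and Hayut \cite{EH}.)
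Relative to a huge cardinal, it is consistent that GCH holds and that for every regular $\mu$, there is a normal ideal on $\mu^+$ whose quotient is the Boolean completion of $\Col(\mu,\mu^+)$.

\item\label{facts}\hd{Fact} (See \cite{Fo}; part (a) is due to Shelah.)
Let $I$ be a normal $\kappa^+$-saturated ideal on $\kappa=\rho^+$.
Let $(g_\gamma:\gamma<\lambda)$ be canonical functions $\kappa\to\kappa$, so that $\gamma<\gamma'$ implies $g_\gamma<g_{\gamma'}$ on a club.
Then
\begin{parts}
\item $S\in I^*$;
\item $\mathcal P(\kappa)/I$ is complete;
\item every function $\kappa\to\kappa$ agrees with some $g_\gamma$ on an $I$-positive set.
\end{parts}

\item\label{cor}\hd{Corollary} Let $\rho$ be any infinite regular cardinal of the Eskew--Hayut model.
In a cofinality-preserving extension, $2^\rho=\rho^{++}$ and there is a normal dense ideal on $\rho^+$ whose quotient is the completion of $\Col(\rho,\rho^+)$.
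In particular, relative to a huge cardinal, a normal $\omega_2$-dense ideal on $\omega_2$ is consistent with CH and $2^{\omega_1}=\omega_3$.
\begin{proof}
By GCH and \ref{facts}(a), Theorem~\ref{main} applies.
The poset $\Col(\rho,\kappa)$ has size $\kappa$, is unchanged by the forcing, and embeds densely into $\mathcal P(\kappa)/J$.
That algebra is complete by \ref{facts}(b).
For $\rho=\omega_1$, no reals are added.
\end{proof}
\end{items}

\subsection{Upper Bounds}
\begin{items}
\item\hd{Summary} We prove in ZFC two obstructions to making $2^\rho$ larger in \ref{cor}.
The first bounds $2^\rho$ in terms of the ideal.
For earlier results connecting saturated ideals with cardinal arithmetic, see Jech and Prikry \cite{JP} and Gitik and Shelah \cite{GS}.

\item\label{bound}\hd{Theorem} Suppose that
\begin{parts}
\item $I$ is a normal $\kappa^+$-saturated ideal on $\kappa$,
\item $I^*$ has a base $\mathcal C$ of size at most $\lambda$,
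\item $\mathcal P(\kappa)/I$ has a dense subset of size at most $\lambda$.
\end{parts}
Then $2^\rho\leq\lambda$.
\begin{steps}
\item Let $D$ be a set of representatives of the dense subset.
Fix a family $\mathcal Z$ of at most $\lambda$ sequences $\vec Z=(Z_\xi:\xi<\kappa)$ from $D$ such that any $\kappa$ elements of $D$ occur together in one of them.

\item Assume that $2^\rho>\lambda$.
We choose $x_\alpha:\rho\to2$ by recursion on $\alpha<\kappa$.
For $C\in\mathcal C$ and $\vec Z\in\mathcal Z$, define $y^{C,\vec Z}_\alpha:\rho\to2$ by letting its value at $i$ be $1$ if and only if
$$(\exists\xi<\alpha)\big(\alpha\in Z_\xi\ \text{ and }\ (\forall\beta\in C\cap Z_\xi\cap(\xi,\alpha))\ x_\beta(i)=1\big).$$
There are at most $\lambda$ such functions.
Let $x_\alpha$ differ from all of them.

\item For $i<\rho$, choose a maximal antichain $A_i\subseteq D$ such that for each $Z\in A_i$, the map $\alpha\mapsto x_\alpha(i)$ has a constant value $v(i,Z)$ on $Z$ modulo $I$.
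Choose $\vec Z\in\mathcal Z$ listing all elements of $\bigcup_iA_i$.

\item By normality, there is $C\in\mathcal C$ such that for all $\alpha\in C$ and $i<\rho$,
\begin{parts}
\item there is $\xi<\alpha$ with $\alpha\in Z_\xi\in A_i$;
\item $x_\alpha(i)=v(i,Z_\xi)$ for every such $\xi$.
\end{parts}

\item Choose $\alpha\in C$ such that for all $\xi,\eta<\alpha$, the set $C\cap Z_\xi\cap Z_\eta$ is either contained in $\alpha$ or unbounded in $\alpha$.
This is possible, since the requirement holds on a club.

\item Let $i<\rho$ and take $\eta<\alpha$ with $\alpha\in Z_\eta\in A_i$.
If $x_\alpha(i)=1$, then $\eta$ witnesses that $y^{C,\vec Z}_\alpha(i)=1$.
Conversely, let $\xi$ be any witness.
As $\alpha\in C\cap Z_\xi\cap Z_\eta$, this set has an element $\beta$ with $\xi,\eta<\beta<\alpha$.
Then $x_\alpha(i)=v(i,Z_\eta)=x_\beta(i)=1$.

\item Thus $x_\alpha=y^{C,\vec Z}_\alpha$, a contradiction.
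\end{steps}

\item\hd{Corollary} If $\rho^+$ carries a normal dense ideal with a base of size at most $\rho^{++}$, then $2^\rho$ is $\rho^+$ or $\rho^{++}$.
Relative to a huge cardinal, both values are consistent with the existence of such an ideal.
\begin{proof}
Use \ref{bound}, the Eskew--Hayut model, and \ref{cor}.
Both models satisfy $2^{\rho^+}=\rho^{++}$.
\end{proof}

\item\label{stick}\hd{Theorem} Suppose that $\kappa$ carries a normal dense ideal $I$.
Then there is a family of at most $\lambda$ sets of size $\rho$ such that every unbounded subset of $\kappa$ includes one of them.
\begin{steps}
\item Let $D$ be a dense family of $\kappa$ positive sets, and fix $Y\in D$ for now.
For $Z\in D$ and $C\in I^*$, let
$$T(Z,C):=\big\{\gamma<\lambda:\{\alpha\in Z:g_\gamma(\alpha)\notin Y\cap C\}\in I\big\}.$$

\item\label{s:large} \emph{For every sequence $(C_\xi:\xi<\kappa)$ in $I^*$, there is $Z\in D$ such that $\bigcap_{\xi}T(Z,C_\xi)$ has size $\lambda$.}
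Given $\gamma_0<\lambda$, let $h(\alpha)$ be the least element of $Y\cap\bigcap_{\xi<\alpha}C_\xi$ above $g_{\gamma_0}(\alpha)$.
By \ref{facts}(c), there are $\gamma$ and $Z\in D$ such that $h=g_\gamma$ on $Z$ modulo $I$.
Then $\gamma>\gamma_0$ and $\gamma\in\bigcap_\xi T(Z,C_\xi)$.
One $Z$ serves for unboundedly many $\gamma_0$.

\item\label{s:guess} \emph{There is $\mathcal F_Y\subseteq[\lambda]^\rho$ of size at most $\lambda$ such that for every $C\in I^*$, some $T(Z,C)$ includes a member of $\mathcal F_Y$.}
We use a stabilization argument, as in Shelah's proof of club guessing \cite{Sh94}.
Assume otherwise, and fix a cofinal $\mathcal W\subseteq[\lambda]^\rho$ of size $\lambda$.
By recursion on $\xi<\kappa$, choose $C_\xi\in I^*$ witnessing the failure for the family
$$\mathcal F^\xi:=[\lambda]^\rho\cap\Big\{W\cap\bigcap_{\eta<\xi}T(Z,C_\eta):W\in\mathcal W,\ Z\in D\Big\}.$$
By \ref{s:large}, there are $Z$ and $W$ such that $a:=W\cap\bigcap_{\eta<\kappa}T(Z,C_\eta)$ has size $\rho$.
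Since $|W|<\kappa$, the intersection stabilizes at some $\xi<\kappa$.
Then $a\in\mathcal F^\xi$ and $a\subseteq T(Z,C_\xi)$, contradicting the choice of $C_\xi$.

\item Let $U\subseteq\kappa$ be unbounded.
By \ref{facts}(c), its increasing enumeration agrees with some $g_\beta$ on a set $Y\cap C$, where $Y\in D$ and $C\in I^*$.
Apply \ref{s:guess} to this $Y$ and get $Z\in D$ and $a\in\mathcal F_Y$ with $a\subseteq T(Z,C)$.

\item By $\kappa$-completeness, there is $\alpha\in Z$ such that the ordinals $g_\gamma(\alpha)$ for $\gamma\in a$ are distinct elements of $Y\cap C$.
Then $\{g_\beta(g_\gamma(\alpha)):\gamma\in a\}$ is a subset of $U$ of size $\rho$.
There are at most $\lambda$ choices of $(Y,a,\alpha,\beta)$.
\end{steps}

\item\hd{Remark} The number $\lambda$ in \ref{stick} cannot be lowered.
In the model of \ref{cor}, any $\kappa$ subsets of $\kappa$ of size $\rho$ lie in some $V[G\cap R]$, and an $\Add(\rho,\kappa)$-generic subset of $\kappa$ over that model includes none of them.

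\item\hd{Question} Is a normal dense ideal on $\rho^+$ consistent with $2^\rho>\rho^{++}$?
We have not answered this, even for $\rho=\omega$.
By \ref{bound}, such an ideal would need more than $\rho^{++}$ generators, while \ref{stick} would still provide a guessing family of size $\rho^{++}$.
\end{items}
\newpage

\end{document}
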